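\documentclass[11pt]{article}
\usepackage{times,amsmath,amsthm,amssymb}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ex}{\mathbf{E}}
\DeclareMathOperator{\conv}{conv}

\title{New Upper and Lower Bounds for $\eps$-nets for Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\eps$-net for disks on a set $P$ of $n$ points in the plane is a subset of $P$ that meets every disk containing at least $\eps n$ of the points. Nets of size $O(1/\eps)$ always exist, and the hidden constant is the factor lost when the linear program for the disk hitting set problem is rounded.

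The best upper bound so far is $13.4/\eps$, due to Bus, Garg, Mustafa and Ray. The best lower bound is $2/\eps-O(1)$. It is inherited from halfplanes, for which $2$ is the correct constant.

We improve both bounds. Every planar point set has an $\eps$-net for disks of size at most $4.72/\eps$, and one can be computed in expected time $O(n\log n)$. The algorithm scans the points in random order, and its analysis rests on an exact count obtained from Euler's formula. We also construct point sets that require $2.1/\eps-7$ points, so the halfplane bound does not extend to disks.
\end{abstract}

\section{Introduction}

In the hitting set problem for disks we are given a set $P$ of $n$ points and a set $\D$ of disks in the plane, and we look for a smallest subset of $P$ that meets every disk of $\D$. The problem is NP-hard, and two general techniques are used to approximate it. One is local search, which gives a PTAS~\cite{MR10} and an $8$-approximation in time $O(n^{2.33})$~\cite{BGMR15}. The other, which can be made to run in near-linear time, is rounding by $\eps$-nets.

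\paragraph{Rounding via $\eps$-nets.}
A set $N\subseteq P$ is an \emph{$\eps$-net} for disks if it meets every disk that contains at least $\eps n$ points of $P$~\cite{HW87}. A \emph{fractional hitting set} assigns nonnegative weights to $P$ so that each disk of $\D$ has weight at least $1$. Its \emph{value} is the total weight. If the value is $s$, then a $(1/s)$-net for the weighted points is a hitting set. Nets of size $C/\eps$ therefore give a $C$-approximation~\cite{BG95,ERS05}. Agarwal and Pan~\cite{AP14} showed how to find suitable weights in near-linear time, which makes the constant $C$ the main quantity of interest.

\paragraph{Bounds on $\eps$-nets.}
Let $f(\eps)$ be the least integer such that every finite planar point set has an $\eps$-net for disks of size at most $f(\eps)$. Matou\v{s}ek, Seidel and Welzl~\cite{MSW90} proved that $f(\eps)=O(1/\eps)$, and other proofs appear in~\cite{PR08,HKSS14}. Bus, Garg, Mustafa and Ray~\cite{BGMR16} obtained $f(\eps)\le 13.4/\eps$, with an algorithm running in expected time $O(n\log n)$. Following Chazelle and Friedman~\cite{CF90}, they take a random sample and then solve a subproblem at each edge of its Delaunay triangulation. For large $\eps$ it is known that $f(\eps)\le 2$ if $\eps>2/3$~\cite{AAG14}, and that $f(\eps)\le 10$ if $\eps>1/2$~\cite{BGMR16}.

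For halfplanes the worst-case size is $2/\eps-O(1)$~\cite{PW90}, and this is also the best known lower bound for disks. Bus \emph{et al.} ask for an improvement on either side. To our knowledge none has appeared, and the recent paper of Cao, Xiao and Zhao~\cite{CXZ26} quotes the same two bounds. That paper goes beyond $2/\eps$ for balls in $\R^3$, which form a strictly richer family of ranges than disks.

\subsection*{Our Contributions}

Our main result lowers the constant by a factor of almost three, with the same running time.

\begin{theorem}\label{thm:upper}
For every $0<\eps\le 1$, every set of $n$ points in $\R^2$ has an $\eps$-net for disks of size at most $4.72/\eps$. Such a net can be found in expected time $O(n\log n)$.
\end{theorem}

Like the algorithm of~\cite{BGMR16}, ours begins with a random sample, but it has no subproblems. It goes through the remaining points in random order and keeps a point only if it lies in a heavy disk that no earlier point has hit. Euler's formula bounds the probability of this event by an explicit expression that does not depend on the point set. This already gives $4.94/\eps$. Deleting redundant points of the sample gives the rest.

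The natural target is $(2+o(1))/\eps$, which would match the bound for halfplanes. Our second result shows that it is false.

\begin{theorem}\label{thm:lower}
For every $0<\eps\le 1$,
\[
f(\eps)\ \ge\ 7\left(\left\lceil \frac{3}{10\eps}\right\rceil-1\right)\ \ge\ \frac{2.1}{\eps}-7 .
\]
\end{theorem}

We do not determine the optimal constant. For the hitting set problem the two constructions give the following.

\begin{corollary}\label{cor:lp}
A fractional hitting set of value $s$ for $(P,\D)$ can be rounded to a hitting set of size at most $4.72\,s$ in expected time $O(n\log n)$. The worst-case integrality gap of the hitting set problem for disks lies between $2.1$ and $4.72$.
\end{corollary}

The near-linear time $(13.4+\delta)$-approximation stated in~\cite{BGMR16} uses a net algorithm as a black box inside the scheme of~\cite{AP14}. With our algorithm in its place, the factor becomes $4.72+\delta$.

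\section{A random-order algorithm for computing $\eps$-nets for disks in the plane}
\label{sec:upper}

Put $k=\lceil \eps n\rceil$. We will hit all disks that contain at least $k$ points, using at most $4.719\,n/k$ points.

Any subset of $P$ that is cut out by a disk is also cut out by a disk with no point of $P$ on its boundary, so it survives a small perturbation of $P$. We may therefore assume that the points are distinct and that no four lie on a circle or a line. In the algorithm the perturbation is symbolic.

Identify each point $x$ with its lift $(x,|x|^2)\in\R^3$. Then $P$ is in convex position and no four of its points are coplanar. A \emph{range} is a set $\{g>0\}:=\{x\in P: g(x)>0\}$, where $g$ is an affine function on $\R^3$. Every subset cut out by a disk is a range. A \emph{$k$-set} is a range with exactly $k$ points. For $q\in P$, let $h_q$ be the affine function that equals $|x-q|^2$ at the lift of each $x\in\R^2$. It vanishes at $q$ and is positive on $P\setminus\{q\}$.

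For $S\subseteq P$ and $q\in P\setminus S$, we say that $q$ is \emph{active for $S$} if some $k$-set contains $q$ and is disjoint from $S$. For $R\subseteq P$, let $G(R)$ be the graph of the polytope $\conv(R)$, or the complete graph on $R$ if $|R|\le 3$. This graph is planar. The method is given in Algorithm~\ref{alg:net}, with the constants
\[
c=4.4,\qquad \theta=\frac{199}{800}.
\]

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwData{A set $P$ of $n$ points and an integer $1\le k\le n$.}
\lIf{$k\le 4$}{return $P$}
\lIf{$k=n$}{return any one point of $P$}
Give each $q\in P$ an independent uniform time $t(q)\in[0,1]$.\label{line:start}\;
Let $p_0=c/k$ and $R=\{q\in P: t(q)\le p_0\}$.\;
Let $R^\circ$ be the set of points $q\in R$ that are not active for $R\setminus\{q\}$.\;
Find a set $I\subseteq R^\circ$ that is independent in $G(R)$ and has $|I|\ge\theta|R^\circ|$.\label{line:ind}\;
Set $N=R\setminus I$.\;
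\For{$q\in P\setminus R$, in increasing order of $t(q)$}{
  \lIf{$q$ is active for $\{x\in P: t(x)<t(q)\}$}{add $q$ to $N$\label{line:add}}
}
\lIf{$|N|>4.719\,n/k$}{restart from line~\ref{line:start}}
\textbf{Return} $N$.\;
\caption{Computing a net in random order}\label{alg:net}
\end{algorithm}

Line~\ref{line:ind} uses two known results. By the Four Color Theorem~\cite{AH77}, the planar graph induced on $R^\circ$ has an independent set of size at least $|R^\circ|/4$. For each fixed $j$, Baker's algorithm~\cite{B94} finds in linear time an independent set of a planar graph whose size is at least $j/(j+1)$ times the maximum. We take $j=199$. Removing an independent set of a Delaunay graph is a familiar device, used for instance in conflict-free coloring~\cite{ELRS03}.

The first two lines handle $k\le4$ and $k=n$ within the required size. From now on $n\ge 4$ and $1\le k\le n-1$. The further assumption $k\ge5$ is needed only from Lemma~\ref{lem:size} on.

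\begin{claim}\label{clm:shrink}
If a range $D$ has at least $k$ points and $q\in D$, then there is a $k$-set $A$ with $q\in A\subseteq D$.
\end{claim}

\begin{proof}
Write $D=\{g>0\}$. We can perturb $g$, without changing $D$, so that the ratios $g(x)/h_q(x)$ for $x\in P\setminus\{q\}$ are distinct. As $\lambda$ grows from $0$, the range $\{g-\lambda h_q>0\}$ keeps $q$ and loses its other points one at a time.
\end{proof}

The analysis takes place on the \emph{$k$-set polytope}~\cite{EVW97,AW03}
\[
Q=\conv\Big\{\sum_{x\in A}x \;:\; A\subseteq P,\ |A|=k\Big\}.
\]
It is three-dimensional, since every difference of two points of $P$ is a difference of two of these sums. We recall its faces. Given a nonzero linear function $\ell$, let $\beta$ be the $k$th largest value of $\ell$ on $P$, and put $X=\{x\in P:\ell(x)>\beta\}$ and $Y=\{x\in P:\ell(x)=\beta\}$. Then $|Y|\le3$. The $k$-element subsets whose sums maximize $\ell$ consist of $X$ together with any $k-|X|$ points of $Y$. It follows that the vertices of $Q$ correspond to the $k$-sets, and we identify the two. It also follows that every proper face of $Q$ is of one of four types.

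\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
face & points in all its $k$-sets & points in some of its $k$-sets & number of faces\\
\hline
vertex & $k$ & $k$ & $V$\\
edge, $|X|=k-1$ & $k-1$ & $k+1$ & $E$\\
triangle, $|X|=k-2$ & $k-2$ & $k+1$ & $e_{k-2}$\\
triangle, $|X|=k-1$ & $k-1$ & $k+2$ & $e_{k-1}$\\
\hline
\end{tabular}
\end{center}

Here $e_j$ is the number of oriented planes through three points of $P$ that have exactly $j$ points strictly on their positive side, and $e_{-1}=0$. All facets of $Q$ are triangles, so
\begin{equation}\label{eq:VE}
V=\tfrac12(e_{k-1}+e_{k-2})+2,\qquad E=\tfrac32(e_{k-1}+e_{k-2}).
\end{equation}

\begin{claim}\label{clm:conn}
For each $q\in P$, the $k$-sets that contain $q$ induce a nonempty connected subgraph of the graph of $Q$. So do the $k$-sets that do not contain $q$.
\end{claim}

\begin{proof}
Let $\ell$ be the linear part of $h_q$, so that $q$ is the unique minimizer of $\ell$ on $P$. From any vertex of $Q$ there is a path, along which $\ell$ strictly decreases, to the face on which $\ell$ is minimal. Each edge of the path exchanges a point of the current $k$-set for a point with a smaller value of $\ell$, so $q$ is never removed. Every vertex of the minimal face contains $q$, and the graph of that face is connected. This proves the first statement.

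For the second, use increasing paths. They never insert $q$. Since $k\le n-1$, no vertex of the maximal face contains $q$.
\end{proof}

For $q\notin S$, let $W(q,S)$ be the set of $k$-sets that contain $q$ and are disjoint from $S$. Thus $q$ is active for $S$ exactly when $W(q,S)\neq\emptyset$. Among the faces of $Q$ that have all their vertices in $W(q,S)$, let $v$, $e$ and $\tau$ count the vertices, edges and triangles, and put
\[
\chi(q,S)=v-e+\tau .
\]
The next lemma is the key step. It shows that this alternating sum bounds the indicator of being active.

\begin{lemma}\label{lem:euler}
The number $\chi(q,S)$ equals the number of connected components of the subgraph of $Q$ induced by $W(q,S)$. In particular $\chi(q,S)\ge0$, and $\chi(q,S)\ge1$ if $q$ is active for $S$.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices of $Q$ outside $W(q,S)$. It is the union of the set $U_0$ of $k$-sets that do not contain $q$ and, for each $r\in S$, the set $U_r$ of $k$-sets that contain $r$. These sets are nonempty and connected by Claim~\ref{clm:conn}. Each $U_r$ meets $U_0$, by Claim~\ref{clm:shrink} applied to the point $r$ and the range $\{h_q>0\}=P\setminus\{q\}$. So $U$ is nonempty and connected.

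We may assume $W(q,S)\ne\emptyset$. Let $H$ be the subgraph it induces, drawn on the boundary of $Q$, and let $\kappa$ be the number of its components. All of $U$ lies in a single face of $H$, and so does the interior of every edge with an endpoint in $U$. Any other face of $H$ is therefore disjoint from the graph of $Q$, and is a triangle of $Q$ with all three vertices in $W(q,S)$. Conversely, each such triangle is a face of $H$ that contains no vertex of $U$. Hence $H$ has $\tau+1$ faces, and Euler's formula gives $v-e+(\tau+1)=1+\kappa$.
\end{proof}

The expectation of $\chi$ for a random $S$ can be computed exactly. For $p\in[0,1]$ let $R_p=\{x\in P:t(x)\le p\}$, and define
\[
\alpha(p)=\sum_{q\in P}\Pr\big[\,q\text{ is active for }R_p\setminus\{q\}\,\big].
\]

\begin{lemma}\label{lem:count}
For every $p\in[0,1]$,
\[
\alpha(p)\ \le\ \sum_{q\in P}\Ex\big[\chi(q,R_p\setminus\{q\})\big]
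\ =\ (1-p)^{k-1}\Big(n+(k-1)np+2k(k-1)(n-k-1)p^2\Big).
\]
\end{lemma}

\begin{proof}
The inequality follows from Lemma~\ref{lem:euler}. A face of $Q$ is counted in $\chi(q,R_p\setminus\{q\})$ exactly when $q$ lies in all of its $k$-sets and no other point of their union lies in $R_p$. Put $y=1-p$. By the table, the sum of the expectations is $y^{k-1}F(y)$, where
\[
F(y)=kV-(k-1)E\,y+(k-2)e_{k-2}\,y+(k-1)e_{k-1}\,y^2 .
\]
By Claim~\ref{clm:conn} and Lemma~\ref{lem:euler} we have $\chi(q,\emptyset)=1$ for every $q$, so $F(1)=n$. On the other hand, \eqref{eq:VE} gives $F(1)=2k+\frac12(e_{k-1}-e_{k-2})$. Thus $e_{k-1}-e_{k-2}=2n-4k$. This holds for every $1\le k\le n-1$, and summing recovers the known formulas~\cite{L82,CS89}
\[
e_{k-1}=2k(n-k-1),\qquad e_{k-2}=2(k-1)(n-k).
\]
Using~\eqref{eq:VE} again,
\[
-F'(1)=(k-1)E-(k-2)e_{k-2}-2(k-1)e_{k-1}
=\frac{(k+1)e_{k-2}-(k-1)e_{k-1}}{2}=(k-1)n .
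\]
Since $F$ is quadratic, $F(1-p)=F(1)-F'(1)\,p+(k-1)e_{k-1}\,p^2$, which is the stated expression.
\end{proof}

We can now prove correctness and the size bound.

\begin{lemma}\label{lem:size}
Let $5\le k\le n-1$. The set $N$ built in one round of Algorithm~\ref{alg:net} meets every range with at least $k$ points, and $\Ex|N|\le 4.718\,n/k$.
\end{lemma}

\begin{proof}
By Claim~\ref{clm:shrink} it suffices to show that $N$ meets every $k$-set $A$. There are three cases.
\begin{itemize}
\item If $A\cap R=\emptyset$, the earliest point of $A$ is active for the set of all earlier points. It is added in line~\ref{line:add}.
\item If $A\cap R=\{q\}$, then $q$ is active for $R\setminus\{q\}$. So $q\notin I$, and $q\in N$.
\item If $|A\cap R|\ge2$, then $A$ contains both ends of an edge of $G(R)$, because the vertices of a polytope that lie in an open halfspace induce a connected subgraph. At least one of the two ends is not in $I$.
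\end{itemize}

For the size, let $p_0\le p<1$. Then $(k-1)p\ge \frac45c>2$, and so
\[
(k-1)\ln(1-p)\ \le\ -(k-1)\Big(p+\frac{p^2}{2}\Big)\ \le\ -kp .
\]
Lemma~\ref{lem:count} now gives
\[
\alpha(p)\le n\,\varphi(kp),\qquad\text{where}\quad \varphi(u)=(2u^2+u+1)e^{-u}.
\]
We have $\Ex|R|=cn/k$. Whether $q$ is active for $R\setminus\{q\}$ is independent of $t(q)$, so
\[
\Ex|R\setminus R^\circ|=p_0\,\alpha(p_0)\le c\,\varphi(c)\,\frac nk .
\]
Given $t(q)=p$, the set of points earlier than $q$ is distributed as $R_p\setminus\{q\}$. The expected number of points added in line~\ref{line:add} is therefore
\[
\int_{p_0}^1\alpha(p)\,dp\ \le\ \frac nk\int_c^\infty\varphi(u)\,du\ =\ (2c^2+5c+6)e^{-c}\,\frac nk .
\]
Finally, $|R\setminus I|\le|R|-\theta|R^\circ|=(1-\theta)|R|+\theta|R\setminus R^\circ|$. Altogether,
\begin{equation}\label{eq:total}
\Ex|N|\ \le\ \Big((1-\theta)c+\theta c\,(2c^2+c+1)e^{-c}+(2c^2+5c+6)e^{-c}\Big)\frac nk .
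\end{equation}
Since $e^{-4.4}<0.012278$, the three terms in the parentheses are at most $3.3055$, $0.5931$ and $0.8192$. Their sum is less than $4.718$.
\end{proof}

It remains to implement the tests for activity.

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:net} runs in expected time $O(n\log n)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:size} and Markov's inequality, each round succeeds with probability at least $1/4719$. The rounds are independent, so by Wald's identity it suffices to bound the expected time of one round.

\emph{One test.} Suppose first that $|S|\ge4$. For an edge $ab$ of $\conv(S)$, let $g_0$ and $g_1$ be nonzero affine functions that are nonpositive on $S$ and vanish on the two facets at $ab$, respectively. Put $g_\mu=(1-\mu)g_0+\mu g_1$ for $\mu\in[0,1]$. The \emph{list} of the edge is $\{g_0>0\}\cup\{g_1>0\}$. It contains every range $\{g_\mu>0\}$ and is disjoint from $S$.

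We claim that $q$ is active for $S$ if and only if, for some edge and some $\mu$, the range $\{g_\mu>0\}$ contains $q$ and has at least $k$ points. The ``if'' part is Claim~\ref{clm:shrink}. Conversely, let $\{g>0\}$ be a $k$-set that contains $q$ and avoids $S$. Add a nonnegative constant to $g$ until it first vanishes at a point $a\in S$. Then add a nonnegative multiple of $h_a$ until it first vanishes at a second point $b\in S$. Neither step removes a point from the range. The resulting plane supports $\conv(S)$ at $a$ and $b$, so $ab$ is an edge and the resulting function is a positive multiple of some $g_\mu$. This proves the claim.

A test thus inspects only the edges whose lists contain $q$, that is, the edges of the facets visible from $q$. Halfspace range reporting in $\R^3$ takes time $O(\log n+\text{output size})$ per query, after $O(n\log n)$ expected preprocessing~\cite{AC09}. So a list of size $L$ is found in time $O(\log n+L)$. If $L<k$ we discard it. Otherwise we sort its points by the value of $\mu$ at which $g_\mu$ changes sign and scan them, in time $O(L\log n)$.

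The visible facets and their neighbors are found as follows. For the tests in line~\ref{line:add}, they are supplied by the randomized incremental construction of $\conv(P)$ in the order of $t$, in total expected time $O(n\log n)$~\cite{CS89}. For a point $q\in R$ of degree $d$ in $G(R)$, they are obtained from $\conv(R)$ and the convex hull of the neighbors of $q$, in time $O(d\log d)$.

At most four tests in a round have $|S|\le3$. If $|S|\le1$, then $P\setminus S$ is a range and $q$ is active by Claim~\ref{clm:shrink}. If $|S|\in\{2,3\}$, the argument above shows that it suffices to rotate a plane about each line through two points of $S$, which takes time $O(n\log n)$.

\emph{All tests.} A \emph{configuration} is a set of four points of $P$ together with an edge of the tetrahedron they span. Its list is defined from the two facets of the tetrahedron at that edge. It appears as an edge of $\conv(S)$, with those two facets, exactly when $S$ contains its four points and avoids its list.

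For $L\ge1$, the number of configurations with list size at most $L$ is $O(nL^3)$. This is the Clarkson--Shor bound~\cite{CS89}, also used in~\cite{BGMR16}. Indeed, if each point is sampled with probability $1/(2L)$, then the hull has at most $3n/(2L)$ edges in expectation, and each such configuration appears with probability at least $(2L)^{-4}/2$.

Fix a configuration with list size $L\ge1$. A test inspects it only if the tested point is on its list, its four points are in $S$, and the other $L-1$ points of the list are not in $S$. The expected number of inspections is therefore at most
\[
Lp_0^5(1-p_0)^{L-1}+L\int_{p_0}^1p^4(1-p)^{L-1}\,dp
\ =\ O\big(L^{-4}e^{-p_0L/2}\big)\ =\ O\big(L^{-4}e^{-2L/k}\big),
\]
where we used $(1-p)^{L-1}\le e^{1-pL}$. So the configurations with $2^i\le L<2^{i+1}$ are inspected $O(n2^{-i}e^{-2^{i+1}/k})$ times in expectation, and the expected cost of all inspections is
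\[
O\Big(\sum_{0\le i\le\log_2 n}n2^{-i}(\log n+2^i)\ +\sum_{i:\,2^{i+1}>k}n\log n\cdot e^{-2^{i+1}/k}\Big)=O(n\log n).
\]
Computing $G(R)$ and $I$ takes expected time $O(n\log n)$ as well.
\end{proof}

Since $n/k\le1/\eps$, Lemmas~\ref{lem:size} and~\ref{lem:time} prove Theorem~\ref{thm:upper}.

\begin{proof}[Proof of the upper bound in Corollary~\ref{cor:lp}]
Assume $\D\ne\emptyset$, and let $w$ be a fractional hitting set of value $s$. Put $\lambda=10^4n/s$ and replace each $q\in P$ by $\lceil\lambda w(q)\rceil$ copies. The number of copies is $n'\le\lambda s+n=1.0001\,\lambda s=O(n)$, and every disk of $\D$ contains at least $k=\lceil\lambda\rceil$ of them. Algorithm~\ref{alg:net} returns a hitting set of size at most $4.719\,n'/k<4.72\,s$.
\end{proof}

\paragraph{Simpler variants.}
The constant hidden in Baker's algorithm is very large, but little is lost without it. The largest class of a $5$-coloring gives $\theta=1/5$, and then the factor in~\eqref{eq:total} is less than $4.82$. With no deletion at all, that is $\theta=0$, the same proof with $c=3.2$ gives a factor less than $4.94$.

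One can also omit the sample and test every point. For any $1\le k\le n-1$, Lemma~\ref{lem:count} bounds the expected size of the resulting net by
\[
\int_0^1\alpha(p)\,dp\ \le\ \frac nk+\frac{(k-1)n}{k(k+1)}+\frac{4(k-1)(n-k-1)}{(k+1)(k+2)}\ \le\ \frac{6n}{k}-4 .
\]
Hence $f(\eps)\le6/\eps-4$. In particular $f(\eps)\le7$ for $\eps>1/2$, which improves the bound of $10$ from~\cite{BGMR16}.

\section{A lower bound for $\eps$-nets for disks in the plane}
\label{sec:lower}

We construct a set of $10m$ points, in ten clusters of $m$ points, on which seven points are needed to hit all disks containing at least $3m-1$ points. As in the construction of Pach and Woeginger~\cite{PW90}, the clusters are curved so that a range can omit any one prescribed point. Four clusters form a core; compare the examples for circles through two points in~\cite{HRW89}. The other six form two small groups, each placed on the boundary of a disk that cuts the core. Attaching new points near an exposed part of a circle is an idea from constructions of non-colorable disk hypergraphs~\cite{PTT09,DP22}.

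We first place ten \emph{nodes}, divided into three groups:
\[
C=\{o,x_1,x_2,x_3\},\qquad A=\{a_1,a_2,a_3\},\qquad B=\{b_1,b_2,b_3\}.
\]

\begin{claim}\label{clm:nodes}
The nodes can be placed so that the following hold.
\begin{itemize}
\item[(i)] Each of the triples $\{o,x_1,x_2\}$, $\{o,x_2,x_3\}$, $\{o,x_3,x_1\}$, $A$ and $B$ lies on the boundary of a closed disk that contains no other node.
\item[(ii)] Each of the six triples $\{x_1,x_3,a_i\}$ and $\{x_2,x_3,b_i\}$, for $i=1,2,3$, lies in the interior of a closed disk that contains no other node.
\end{itemize}
\end{claim}

\begin{proof}
Let $o$ be the origin, and let $x_1,x_2,x_3$ be unit vectors at mutual angles of $120^\circ$. The unit circle centered at $-x_j$ passes through $o$ and through the two vectors other than $x_j$, while $x_j$ is at distance $2$ from its center. These three circles lie within distance $2$ of the origin.

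Let $H_A$ be the disk of radius $1.9$ centered at $-2x_2$. The distances from its center to $x_1,x_3,o,x_2$ are $\sqrt3,\sqrt3,2,3$. So $x_1$ and $x_3$ are in its interior, and $o$ and $x_2$ are outside it. Let $K_A$ be the disk of radius $0.1$ centered at $-4x_2$. It touches $H_A$ externally at $-3.9x_2$. Define $H_B$ and $K_B$ in the same way, with $x_1$ and $x_2$ interchanged. The disks $K_A$ and $K_B$ are disjoint, and both are at distance $3.9$ from the origin. Since $|4x_2-2x_1|=\sqrt{28}>2$, the disk $K_A$ misses $H_B$, and likewise $K_B$ misses $H_A$.

Choose three distinct points $a_1,a_2,a_3$ on the boundary of $K_A$, very close to $-3.9x_2$. Choose $b_1,b_2,b_3$ on the boundary of $K_B$ in the same way. Then (i) holds. For (ii), rotate $H_A$ about the center of $K_A$ until it touches $K_A$ at $a_i$. The rotation is small, so the disk still has $x_1$ and $x_3$ in its interior and still misses $o$, $x_2$ and $K_B$. It meets $K_A$ only at $a_i$. Enlarging it slightly gives the required disk. The argument for $b_i$ is symmetric.
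\end{proof}

To each node $v$ we assign one of the triples in (i) that contains it:
\begin{gather*}
\Delta(x_1)=\Delta(o)=\{o,x_1,x_2\},\qquad \Delta(x_2)=\{o,x_2,x_3\},\qquad \Delta(x_3)=\{o,x_3,x_1\},\\
\Delta(a_i)=A,\qquad \Delta(b_i)=B .
\end{gather*}
For $v=x_1,x_2,x_3,o$, the pair $\Delta(v)\setminus\{v\}$ is $\{o,x_2\}$, $\{o,x_3\}$, $\{o,x_1\}$, $\{x_1,x_2\}$, respectively. The two remaining pairs in $C$ are $\{x_1,x_3\}$ and $\{x_2,x_3\}$, which are the pairs that occur in (ii).

Let $D_v$ be a disk that contains the circumscribed disk of $\Delta(v)$, is tangent to it at $v$, and is slightly larger. Then $v$ is on the boundary of $D_v$, the other two nodes of $\Delta(v)$ are in its interior, and all remaining nodes are outside it. Replace each node $v$ by a \emph{cluster} of $m$ points on the boundary of $D_v$. Take these points so close to $v$ that they are on the same side as $v$ of the boundary of every other disk $D_{v'}$ and of every disk in (ii). Call the resulting set $P_m$. It has two kinds of disks with at least $3m-1$ points.
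\begin{itemize}
\item[(a)] For each node $v$ and each point $q$ of its cluster, some disk contains exactly the points of the three clusters of $\Delta(v)$ other than $q$. To obtain it, enlarge $D_v$ slightly while keeping it tangent at $q$, which moves the rest of the cluster of $v$ into the interior. Then decrease the radius by a much smaller amount.
\item[(b)] For each triple in (ii), some disk contains exactly the points of its three clusters.
\end{itemize}

\begin{lemma}\label{lem:seven}
Every set $N\subseteq P_m$ that meets all the disks in (a) and (b) has at least seven points.
\end{lemma}

\begin{proof}
Call a node \emph{free} if its cluster has no point of $N$. For every $v$, the triple $\Delta(v)$ lies in the same group as $v$. If a group had at most one point of $N$, then a disk of type (a) in that group would miss $N$. So each of $A$, $B$ and $C$ has at least two points of $N$.

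Suppose that each has exactly two. Then some $a_i$ and some $b_j$ are free. By (b), neither $\{x_1,x_3\}$ nor $\{x_2,x_3\}$ is a pair of free nodes. Consider the two points of $N$ in $C$.

If they are in different clusters, the other two nodes of $C$ are free. These two nodes must form a pair $\Delta(v)\setminus\{v\}$ for some $v\in C$. The cluster of $v$ has exactly one point $q$ of $N$, and the disk of type (a) for $v$ and $q$ misses $N$.

If they are in the same cluster, it is not the cluster of $o$, since otherwise $x_1$ and $x_3$ would both be free. So it is the cluster of some $x_l$. The other three nodes of $C$ are free and form a triple $\Delta(v)$, and again a disk of type (a) misses $N$. Both cases are contradictory.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} and of the lower bound in Corollary~\ref{cor:lp}]
Let $j=\lceil 3/(10\eps)\rceil-1$, and assume $j\ge1$, as otherwise there is nothing to prove. Since $10\eps j<3$, we can choose $m$ with $3m-1\ge10\eps jm$. Take $j$ translates of $P_m$, so far apart that the disks in (a) and (b) for one translate contain no point of another. The union has $n=10jm$ points, and each of these disks contains at least $\eps n$ of them. By Lemma~\ref{lem:seven}, every $\eps$-net has at least $7j$ points.

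For the integrality gap, take $P_m$ with the disks in (a) and (b). Giving each point the weight $1/(3m-1)$ yields a fractional hitting set of value $10m/(3m-1)$, while every hitting set has at least seven points. The ratio tends to $21/10$ as $m$ grows.
\end{proof}

\section{Conclusion}

The best constant for $\eps$-nets for disks in the plane lies between $2.1$ and $4.72$. In particular, it is strictly larger than the constant for halfplanes. Several questions remain.
\begin{itemize}
\item What is the exact constant? We do not expect either bound to be tight. Our algorithm deletes redundant points only once, and an analysis of repeated deletion might lower the upper bound further.
\item Claims~\ref{clm:shrink} and~\ref{clm:conn} use the fact that the lifted points are in convex position. Does a comparable bound hold for halfspaces on arbitrary point sets in $\R^3$, or for pseudo-disks?
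\item We have not implemented the algorithm. It would be useful to compare its simpler variants with the experiments reported in~\cite{BGMR16}.
\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{AC09} P.~Afshani and T.~M. Chan. Optimal halfspace range reporting in three dimensions. In \emph{Proc. SODA}, 2009.

\bibitem{AP14} P.~K. Agarwal and J.~Pan. Near-linear algorithms for geometric hitting sets and set covers. In \emph{Proc. SoCG}, 2014.

\bibitem{AW03} A.~Andrzejak and E.~Welzl. In between $k$-sets, $j$-facets, and $i$-faces: $(i,j)$-partitions. \emph{Discrete Comput. Geom.}, 29:105--131, 2003.

\bibitem{AH77} K.~Appel and W.~Haken (Part II with J.~Koch). Every planar map is four colorable, Parts I and II. \emph{Illinois J. Math.}, 21, 1977.

\bibitem{AAG14} P.~Ashok, U.~Azmi, and S.~Govindarajan. Small strong epsilon nets. \emph{Comput. Geom.}, 47, 2014.

\bibitem{B94} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM}, 41, 1994.

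\bibitem{BG95} H.~Br\"onnimann and M.~T. Goodrich. Almost optimal set covers in finite VC-dimension. \emph{Discrete Comput. Geom.}, 14, 1995.

\bibitem{BGMR15} N.~Bus, S.~Garg, N.~H. Mustafa, and S.~Ray. Improved local search for geometric hitting set. In \emph{Proc. STACS}, 2015.

\bibitem{BGMR16} N.~Bus, S.~Garg, N.~H. Mustafa, and S.~Ray. Tighter estimates for $\eps$-nets for disks. \emph{Comput. Geom.}, 53, 2016. arXiv:1501.03246.

\bibitem{CXZ26} X.~Cao, W.~Xiao, and W.~Zhao. Superlinear strong $\eps$-nets for three-dimensional Euclidean balls and axis-parallel ellipses. arXiv:2612.15139, 2026.

\bibitem{CF90} B.~Chazelle and J.~Friedman. A deterministic view of random sampling and its use in geometry. \emph{Combinatorica}, 10, 1990.

\bibitem{CS89} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.}, 4, 1989.

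\bibitem{DP22} G.~Dam\'asdi and D.~P\'alv\"olgyi. Realizing an $m$-uniform four-chromatic hypergraph with disks. \emph{Combinatorica}, 42, 2022.

\bibitem{EVW97} H.~Edelsbrunner, P.~Valtr, and E.~Welzl. Cutting dense point sets in half. \emph{Discrete Comput. Geom.}, 17, 1997.

\bibitem{ELRS03} G.~Even, Z.~Lotker, D.~Ron, and S.~Smorodinsky. Conflict-free colorings of simple geometric regions with applications to frequency assignment in cellular networks. \emph{SIAM J. Comput.}, 33, 2003.

\bibitem{ERS05} G.~Even, D.~Rawitz, and S.~Shahar. Hitting sets when the VC-dimension is small. \emph{Inform. Process. Lett.}, 95, 2005.

\bibitem{HKSS14} S.~Har-Peled, H.~Kaplan, M.~Sharir, and S.~Smorodinsky. Epsilon-nets for halfspaces revisited. arXiv:1410.3154, 2014.

\bibitem{HW87} D.~Haussler and E.~Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.}, 2, 1987.

\bibitem{HRW89} R.~Hayward, D.~Rappaport, and R.~Wenger. Some extremal results on circles containing points. \emph{Discrete Comput. Geom.}, 4, 1989.

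\bibitem{L82} D.~T. Lee. On $k$-nearest neighbor Voronoi diagrams in the plane. \emph{IEEE Trans. Comput.}, 31, 1982.

\bibitem{MSW90} J.~Matou\v{s}ek, R.~Seidel, and E.~Welzl. How to net a lot with little: small $\eps$-nets for disks and halfspaces. In \emph{Proc. SoCG}, 1990.

\bibitem{MR10} N.~H. Mustafa and S.~Ray. Improved results on geometric hitting set problems. \emph{Discrete Comput. Geom.}, 44, 2010.

\bibitem{PTT09} J.~Pach, G.~Tardos, and G.~T\'oth. Indecomposable coverings. \emph{Canad. Math. Bull.}, 52, 2009.

\bibitem{PW90} J.~Pach and G.~Woeginger. Some new bounds for epsilon-nets. In \emph{Proc. SoCG}, 1990.

\bibitem{PR08} E.~Pyrga and S.~Ray. New existence proofs for $\eps$-nets. In \emph{Proc. SoCG}, 2008.

\end{thebibliography}

\end{document}
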